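\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The tropical Helton--Nie theorem holds relative to convex quadratic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Allamigeon, Gaubert, and Skomra proved that the coordinatewise valuation does not distinguish convex semialgebraic sets from projected spectrahedra over real Puiseux series. We study a finer map, which records the valuations of all affine functions that are nonnegative on an ambient convex set $Q$. Their theorem is the case of the orthant. We extend it to every $Q$ defined by convex quadratic inequalities. For a product of parabolas, the map records jets of Puiseux series. We also show that the statement fails for the positive semidefinite cone, and for the fifth power of every nonpolyhedral closed convex real semialgebraic cone. The proof rounds positive functionals to measures with comparable means and variances.
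\end{abstract}
\maketitle

\section{Introduction}

Projected spectrahedra are the convex sets that can be described by semidefinite programs. Helton and Nie~\cite{HN} conjectured that they include all convex semialgebraic sets, and Scheiderer~\cite{Sch18} disproved this. Over the field $\KK$ of generalized real Puiseux series, the conjecture becomes true if one retains only the leading exponent $\val$ of each coordinate.

\begin{theorem}[\cite{AGS19}]\label{th:ags}
For every convex semialgebraic set $S\subset\KK^n$ there is a projected spectrahedron $T\subset\KK^n$ with $\val(T)=\val(S)$.
\end{theorem}

Allamigeon, Gaubert, and Skomra asked what happens for maps that keep more information, such as signs or jets, and whether such maps can detect counterexamples. We study this question for the following family of maps. Let $Q\subset\KK^n$ be closed, convex, and semialgebraic, and let $Q^+$ be the set of affine functions that are nonnegative on $Q$. For $x\in Q$, put
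\[
\val_Q(x)=\bigl(\val\ell(x)\bigr)_{\ell\in Q^+}.
\]
For the nonnegative orthant, $\val_Q$ carries the same information as $\val$. For a curved set $Q$, it also sees coefficients of the series beyond the leading term (Example~\ref{ex:maps}). We say that $Q$ has the \emph{tropical Helton--Nie property} if every convex semialgebraic set $S\subset Q$ has the same image by $\val_Q$ as some projected spectrahedron $T\subset Q$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $Q=\{x\in\KK^n: q_1(x)\ge0,\dots,q_p(x)\ge0\}$, where the $q_k$ are concave polynomials of degree at most two. For every convex semialgebraic set $S\subset Q$ there is a projected spectrahedron $T$ such that
\[
S\subset T\subset Q\qquad\text{and}\qquad\val_Q(T)=\val_Q(S).
\]
\end{theorem}

The set $S$ need not be closed, bounded, or generic. Theorem~\ref{th:ags} amounts to the case $q_k(x)=x_k$. Over $\R$, our result implies that every convex semialgebraic subset of an open ball is at bounded Hausdorff distance from a projected spectrahedron in the hyperbolic metric.

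It is natural to hope that Theorem~\ref{th:main} holds for every spectrahedron $Q$, and above all for the positive semidefinite cone. We disprove this, and we find the exact boundary within two families. Here a real semialgebraic set is identified with its extension to $\KK$.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(a)] Let $C$ be a closed convex real semialgebraic cone. All powers $C^n$ have the tropical Helton--Nie property if and only if $C$ is polyhedral.
\item[(b)] Let $M_k$ be the set of positive semidefinite $k\times k$ matrices with upper left entry $1$. All powers $M_k^n$ have the property if and only if $k\le2$.
\end{enumerate}
In both negative cases the fifth power fails. The cone of positive semidefinite $10\times10$ matrices also fails.
\end{theorem}

The proof of Theorem~\ref{th:ags} in~\cite{AGS19} encodes semilinear sets by stochastic games. We argue differently. We show that a functional that is nonnegative on sufficiently many squares of semialgebraic functions has, up to constant factors, the coordinatewise means and variances of a measure. Compactness reduces this to functionals on a tensor product of two real closed fields, which we analyze by valuation theory. Unlike the construction of~\cite{AGS19}, ours is not explicit.

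Tensor products of real closed fields were used to study semidefinite representations by Scheiderer~\cite{Sch21}. Our functionals are essentially the completely positive maps of Bodirsky, Kummer, and Thom~\cite{BKT}. We reweight them by squares, a familiar device in sum-of-squares rounding~\cite{BKS}. The counterexamples adapt the local obstruction of~\cite{Sch18} and the obstruction of~\cite{BKT}, which involves squares with rational exponents.

The map $\val_Q$ is closely related to the nonarchimedean Hilbert geometry of Flamm and Parreau~\cite{FP}. A different refinement of the valuation, by signs, is studied in~\cite{JSY,LS,AAGS}. The ordinary tropicalizations of moment and pseudo-moment cones are compared in~\cite{BRSVY}. We are not aware of earlier versions of Theorems~\ref{th:main} and~\ref{th:sharp} for nonpolyhedral sets $Q$.

\section{Preliminaries}

\subsection{Orders of magnitude}

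All ordered fields below contain $\R$. We write $a\lesssim b$ if $|a|\le N|b|$ for some integer $N$, and $a\ll b$, or $a=o(b)$, if $N|a|\le|b|$ for every integer $N$. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\approx b$ if $a-b\ll b$. The nonzero classes for $\asymp$, called \emph{orders}, form the value group of the natural valuation of the field $E$. Its valuation ring is $\cO_E=\{a:a\lesssim1\}$ and its residue field is $\R$. On $\KK$ this valuation is $\val$.

The standard part of $a$ is denoted by $\st a\in\R\cup\{\pm\infty\}$. We write $F\gen x$ for the real closure of $F(x)$, and $Z(E)$ for the extension of a semialgebraic set $Z$ to a real closed field $E$.

Let $E$ be real closed. Call a ring $\R\subset\cB\subset\cO_E$ \emph{Hensel-closed} if it contains every $w\in\cO_E$ such that $P(w)=0$ and $P'(w)\asymp1$ for some $P\in\cB[X]$. Such a ring contains the inverses of its elements of order $1$. We use two standard facts.
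\begin{enumerate}
\item[(H1)] The smallest Hensel-closed ring containing a set $\Sigma$ of infinitesimals consists of the values $\Phi(p)$, where $\Phi$ is a real Nash germ at the origin and $p$ is a tuple from $\Sigma$.
\item[(H2)] If $E$ is algebraic over a subfield $E_0\supset\R$ with divisible value group, then the only Hensel-closed ring containing $\cO_{E_0}$ is $\cO_E$.
\end{enumerate}
The first holds because Nash germs form the henselization of $\R[X]_{(X)}$ \cite[Chapter~8]{BCR}. The second holds because the henselization of $E_0$ is real closed \cite[Theorem~4.3.7]{EP}.

\subsection{Valuations relative to a convex set}

We say that $x,y\in Q$ are \emph{$N$-close} if $\ell(x)\le N\ell(y)$ and $\ell(y)\le N\ell(x)$ for all $\ell\in Q^+$. When $N$ is an integer, this implies $\val_Q(x)=\val_Q(y)$. For interior points of a real convex body, it bounds the Hilbert distance in terms of $N$.

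\begin{example}\label{ex:maps}
For the parabola $M_2=\{(x,s):s\ge x^2\}$, the cone $M_2^+$ is generated by $1$ and the functions $s-2cx+c^2=(x-c)^2+(s-x^2)$. So $\val_{M_2}(x,s)$ records $\lambda=\frac12\val(s-x^2)$ and the jet of $x$ formed by all its terms of exponent greater than $\lambda$.

For the positive semidefinite cone, $\val_Q(X)$ records the nonarchimedean seminorm $v\mapsto\frac12\val(v^{\mathsf T}Xv)$.
\end{example}

\subsection{Lifting tropical points}

\begin{lemma}\label{le:lift}
Let $\KK\subset F\subset E$ be real closed, let $Z$ be semialgebraic over $F$, and let $x\in Z(E)$ and $\theta\in F^n$. Put $y=x-\theta$. There are finitely many monomials $c_aY^{\alpha_a}$, with $c_a\in F_{>0}$ and variables indexed by the support of $y$, that satisfy $c_a|y|^{\alpha_a}\lesssim1$ and have the following property.

Let $\psi$ embed $F$ in a real closed field $\Omega$, and let $Y$ be a positive vector over $\Omega$ with $\psi(c_a)Y^{\alpha_a}\lesssim1$ for all $a$. Then the extension of $Z$ along $\psi$ has a point $\zeta$ with $\zeta_l-\psi\theta_l\asymp Y_l$ for all $l$, where $Y_l=0$ outside the support of $y$.
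\end{lemma}

\begin{proof}
Over a real closed field with a nontrivial convex valuation, the valuations of the points of a semialgebraic set with a given support form a finite union of closed polyhedra with integer slopes \cite[Sections~3--4]{AGS20}. Apply this to $Z-\theta$ over $F$. The theory of these valued fields is model complete~\cite{CD}, so the same description holds over $E$ and over $\Omega$. Take the inequalities of a polyhedron that contains the valuation of $y$.
\end{proof}

We combine this with Farkas' lemma in the value group of $\Omega$, in the following form. If the $P_a$ are finitely many monomials with positive coefficients, and the system $P_a(Y)\lesssim1$ has no positive solution, then $\prod_aP_a^{\kappa_a}$ is a constant $\omega\gg1$ for some rational numbers $\kappa_a\ge0$.

\section{Means and variances}

Let $Z\subset\KK^n$ be semialgebraic. Let $U$ be a finite-dimensional space of semialgebraic functions $Z\to\KK$, not necessarily continuous, that contains $1$ and the coordinates $X_i$. A \emph{$U$-state} is a linear form $L$ on the span of $U\cdot U$ such that $L(1)=1$ and $L(u^2)\ge0$ for all $u\in U$. By a \emph{measure} we mean a finitely supported probability measure with weights in the field.

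The next theorem is the core of the paper. We treat functionals on a field in Section~\ref{se:field} and complete the proof in Section~\ref{se:general}.

\begin{theorem}\label{th:moments}
For every semialgebraic set $Z\subset\KK^n$ there are a space $U$ and an integer $N\ge1$ with the following property. For every $U$-state $L$ there is a measure $\nu$ on $Z$ such that
\begin{equation}\label{eq:moments}
N^{-1}\int(X_i-c)^2\,d\nu\le L\bigl((X_i-c)^2\bigr)\le N\int(X_i-c)^2\,d\nu
\end{equation}
for all $i$ and all scalars $c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $q_k=\ell_k-\sum_j\ell_{kj}^2$, with $\ell_k$ affine and $\ell_{kj}$ linear. Apply Theorem~\ref{th:moments} to the image of $S$ by $x\mapsto\bigl(x,(\ell_{kj}(x))_{k,j},(\sqrt{q_k(x)})_k\bigr)$, and identify this image with $S$. The $U$-states form a spectrahedron that contains the point evaluations. Its image $T$ by $L\mapsto(L(X_1),\dots,L(X_n))$ is thus a projected spectrahedron containing $S$.

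Let $y\in T$ come from $L$, and let $x\in S$ be the barycenter of the corresponding measure $\nu$. With $\Var_L(f)=\min_cL((f-c)^2)$, we have
\[
q_k(y)=L(q_k)+\sum_j\Var_L(\ell_{kj}),\qquad q_k(x)=\int q_k\,d\nu+\sum_j\Var_\nu(\ell_{kj}).
\]
Hence $y\in Q$ and $q_k(x)\le Nq_k(y)$. Taking $c=\ell_{kj}(y)$ in~\eqref{eq:moments} also gives $d_k:=\sum_j\ell_{kj}(x-y)^2\le Nq_k(y)$. For $s=1/(3N)$ we obtain
\[
q_k\bigl(y+s(y-x)\bigr)=(1+s)q_k(y)-sq_k(x)-s(1+s)d_k\ge0.
\]
So $y+s(y-x)\in Q$, and $\ell(x)\le(1+3N)\ell(y)$ for all $\ell\in Q^+$. The argument is symmetric in $x$ and $y$. Therefore every point of $T$ is $(1+3N)$-close to a point of $S$.
\end{proof}

\begin{remark}
For fixed $N$ and a fixed size of $T$, the last conclusion is a first-order statement. It therefore holds over $\R$ when $S$ and $Q$ are real. To recover Theorem~\ref{th:ags}, apply Theorem~\ref{th:main} in the orthant to the convex hull of $\{(|x_1|,\dots,|x_n|):x\in S\}$. This hull has the same valuation as $S$ by \cite[Section~2.3]{AGS19}.
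\end{remark}

\section{Positive functionals on a real closed field}\label{se:field}

Let $K\supset\KK$ be real closed, and let $R=K\gen{x_1,\dots,x_n}$ and $\Omega$ be real closed extensions of $K$. We assume that $\Omega$ is $|R|^+$-saturated. Let $Z$ be semialgebraic over $K$, with $x\in Z(R)$. We regard $R$ and $\Omega$ as subrings of $\cA=R\otimes_K\Omega$.

A \emph{positive functional} is an $\Omega$-linear map $\cA\to\Omega$ that is nonnegative on squares. Fix such a functional $L$ with $L(1)=1$, and put
\[
\nm f=L(f^2)^{1/2},\qquad\sigma_i=\min_{c\in\Omega}\nm{x_i-c}=\nm{x_i-L(x_i)}.
\]
In this section we suppose that all $\sigma_i$ are positive, and we write $|v|_\sigma=\max_i|v_i|/\sigma_i$. A \emph{center} is a point $m\in\Omega^n$ with $\nm{x_i-m_i}\lesssim\sigma_i$ for all $i$.

\begin{proposition}\label{pr:points}
The set $Z(\Omega)$ contains a center. For every center $m\in Z(\Omega)$ and every $i$, there is $\zeta\in Z(\Omega)$ such that
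\begin{equation}\label{eq:extreme}
|\zeta_i-m_i|/\sigma_i\gtrsim\max(1,|\zeta-m|_\sigma).
\end{equation}
\end{proposition}

To prove this, we build a tower of subfields of $R$ on which $L$ is close to an evaluation at a point. The variance of $x_i$ then comes either from small fluctuations around that point or from rare large deviations. Both lead to a point satisfying~\eqref{eq:extreme}.

\subsection{Concentration estimates}

Let $G=\{p\otimes q:p\in R_{>0},\ q\in\Omega_{>0}\}$. This is a group with rational powers, and its elements are squares. Every nonzero positive functional satisfies the following estimates.
\begin{enumerate}
\item[(E1)] $|L(fg)|\le\nm f\nm g$. For $e\in R$, we have $\nm{ef}\lesssim\nm f$ if $e\lesssim1$, and $\nm{ef}\ll\nm f$ if $e\ll1$.
\item[(E2)] $\nm{(\sqrt g-\sqrt h)^2}\le\nm{g-h}$ and $\nm{g^{1/N}-1}\le\nm{g-1}$ for $g,h\in G\cup\{0\}$.
\item[(E3)] $\nm{\prod g_l^{\lambda_l}}\le\prod\nm{g_l}^{\lambda_l}$ for $g_l\in G$ and rational $\lambda_l\ge0$ with sum $1$.
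\end{enumerate}
In (E1) we use the Cauchy--Schwarz inequality and the fact that $c^2-e^2$ is a square for real $c\ge|e|$. In (E2), the differences $(g-h)^2-(\sqrt g-\sqrt h)^4$ and $(g-1)^2-(g^{1/N}-1)^2$ are sums of squares.

For (E3), invertible elements have positive norm, so we may assume $\nm{g_l}=1$. Among the weights $\lambda$ with a given denominator, consider those maximizing the left side, and take a vertex of their convex hull. If it were not a unit vector, it would be the midpoint of two other such weights, and both would be maximizers by Cauchy--Schwarz. So the maximum is $1$.

For $r\in\Omega_{>0}$ with $r\gg1$, define
\[
H_r=\{A\in G:\nm{A-1}\lesssim1/r\},\qquad V_r=\{(A/B)^N:A,B\in H_r,\ N\ge1\}.
\]
These sets shrink as $r$ grows.

\begin{lemma}\label{le:stable}
The set $V_r$ is a group and is closed under rational powers. If $f\in R_{>0}$, $c\in\Omega_{>0}$, and $f/c\in V_r$, then $\st f=\st c$. If moreover $c\lesssim1$, then $\nm{f-c}\lesssim1/r$.
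\end{lemma}

\begin{proof}
By (E2), $H_r$ is closed under roots. For $A,B\in H_r$, put $a=\sqrt A-1$ and $b=\sqrt B-1$. Then $\sqrt{AB}-1=a+b+ab$ and $\nm{ab}^2\le\nm{a^2}\nm{b^2}\lesssim r^{-2}$. So $\sqrt{AB}\in H_r$, and the first claim follows.

Write $f_1B=c_1A$, where $f_1=f^{1/N}$, $c_1=c^{1/N}$, and $A,B\in H_r$. Then $L(f_1B)\approx c_1$ and $L(B)\approx1$. Comparing $f_1$ with real numbers and using positivity gives $\st f_1=\st c_1$. If $c\lesssim1$, the identity
\[
f_1-c_1=c_1(A-B)+(f_1-c_1)(1-B)
\]
and (E1) give $\nm{f-c}\lesssim\nm{f_1-c_1}\lesssim1/r$.
\end{proof}

Let $K\subset F\subset R$ be real closed, and let $\chi\colon F\to\Omega$ be a $K$-embedding. For $f\in F$, put $\Delta f=f-\chi f\in\cA$. Then
\begin{equation}\label{eq:leibniz}
\Delta(fg)=g\,\Delta f+\chi(f)\,\Delta g.
\end{equation}
For $f\ne0$, put $z_f=f/\chi f\in G$. We call $F$ \emph{$\rho$-stable} if $z_f\in V_\rho$ for all $f\in F^\times$. In that case $\nm{\Delta f}\lesssim1/\rho$ for all $f\in\cO_F$, by Lemma~\ref{le:stable}.

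\begin{lemma}\label{le:hensel}
For every $\delta\in\Omega_{>0}$, the set $\{f\in\cO_F:\nm{\Delta f}\lesssim\delta\}$ is a Hensel-closed ring.
\end{lemma}

\begin{proof}
It is a ring by~\eqref{eq:leibniz}. Let $P=\sum p_jX^j$ have coefficients in it, and let $w\in\cO_F$ satisfy $P(w)=0$ and $P'(w)\asymp1$. Then
\[
-\sum_jw^j\Delta p_j=\sum_j\chi(p_j)\bigl(w^j-(\chi w)^j\bigr)=u\,\Delta w.
\]
Here $u$ is the sum of the nonzero real number $\st P'(w)$ and finitely many tensors with one infinitesimal and one finite factor. By (E1), $\nm{\Delta w}\asymp\nm{u\Delta w}\lesssim\delta$.
\end{proof}

\subsection{A tower of approximations}

Fix a center $m$, not necessarily in $Z(\Omega)$.

\begin{definition}
A \emph{stage} is a tuple $(F,\chi,\theta,\rho)$ such that $\rho\gg1$, the field $F$ is $\rho$-stable, $\theta\in F^n$, $\nm{\Delta\theta_i}\lesssim\sigma_i$ for all $i$, and $r\lesssim\rho$. Here and below,
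\[
y=x-\theta,\qquad\mu=m-\chi\theta,\qquad r=\max(1,|\mu|_\sigma).
\]
A \emph{correction} of coordinate $i$ is an element $v\in F^\times$ with $v\asymp y_i$ and $\chi v\asymp\mu_i$.
\end{definition}

At every stage we have $\nm{y_i-\mu_i}\lesssim\sigma_i$.

\begin{lemma}\label{le:correction}
If $\mu_i\gg\sigma_i$, then $y_i$ has the sign of $\mu_i$, and $\st(y_i/v)=\st(\mu_i/\chi v)$ for all $v\in F^\times$. In all cases, a correction $v$ of coordinate $i$ satisfies $\nm{\Delta v}\lesssim\sigma_i$.
\end{lemma}

\begin{proof}
Suppose that $s=|\mu_i|/\sigma_i\gg1$. The signs agree because $L(y_i)\approx\mu_i$. We have $y_i/\mu_i\in H_s$ and $z_v\in V_\rho\subset V_s$. So Lemma~\ref{le:stable} applies, up to sign, to $f=v/y_i$ and $c=\chi v/\mu_i$. It gives the equality of standard parts. For a correction, it also bounds $\Delta v=f(y_i-\mu_i)+\mu_i(f-c)$ as required. If $\mu_i\lesssim\sigma_i$, we simply use $\nm{\Delta v}\lesssim\nm{y_i}+|\mu_i|\lesssim\sigma_i$.
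\end{proof}

\emph{Making} a correction means adding it to $\theta_i$. This gives a stage, and it does not increase the order of $y_i$ or of $\mu_i$. Put
\[
D_i=\{s\in\Omega_{>0}:s\gtrsim1\text{ and }\mu_i-\chi v\lesssim s\sigma_i\text{ for some }v\in F\}.
\]
These sets are upward closed and do not depend on $\theta$. Let $D$ be the smallest of them, and let $I=\{i:D_i=D\}$. We write $s<D$ if $s$ is $\ll$ every element of $D$.

For $s\in D_i$, at most one correction is needed to achieve $\mu_i\lesssim s\sigma_i$. Indeed, if $\mu_i\gg s\sigma_i$, a witness $v$ satisfies $\chi v\approx\mu_i$, and it is a correction by Lemma~\ref{le:correction}.

An element of $\Omega$ is \emph{new} if it is not $\asymp$ to any element of $\chi F$. The next two lemmas enlarge $F$. They correspond to the classical distinction between value-transcendental and immediate extensions.

\begin{lemma}\label{le:value}
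Suppose that $r\gg1$, that $\mu_j\asymp r\sigma_j$, and that $\mu_j$ is new. Then $\chi$ extends to $F'=F\gen{y_j}\ne F$ by $y_j\mapsto\mu_j$, and $(F',\chi,\theta,r)$ is a stage.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:correction}, $y_j$ and $\mu_j$ define corresponding cuts, and the order of $y_j$ does not occur in $F$. So $\chi$ extends. Every monomial $f=c|y_j|^q$, with $c\in F^\times$ and $q$ rational, has $z_f\in V_r$.

Let $E_0$ be the field generated by these monomials. Monomials with different exponents have different orders. Hence each element of $E_0^\times$ is a monomial times a quotient of two expressions of the form $1+{}$(a sum of infinitesimal monomials). Lemmas~\ref{le:stable} and~\ref{le:hensel} give $\nm{\Delta f}\lesssim1/r$ on $\cO_{E_0}$, and then on $\cO_{F'}$ by (H2). Every nonzero element of $F'$ is a monomial times an element of order $1$, so $F'$ is $r$-stable.
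\end{proof}

\begin{lemma}\label{le:immediate}
Suppose that $D$ has no least order, that $r\ll\rho$, and that $\mu_i/\sigma_i<D$ for $i\notin I$. Then $\chi$ extends to a field $F'\supsetneq F$ with the same orders as $F$, and there is a stage $(F',\chi,\theta+w,\rho')$ whose parameter $r'$ satisfies $r'\ll\rho'$. We have $w_i=0$ for $i\notin I$. For $i\in I$, we have $w_i\approx v_i$ for some correction $v_i$ at the old stage, and one of the following holds:
\begin{enumerate}
\item[(i)] $\nm{\Delta w_i}\lesssim\nm{\Delta v_i}+o(\sigma_i)$;
\item[(ii)] some embedding $\psi\colon F'\to\Omega$ that agrees with $\chi$ on $F$ satisfies
\[
|\psi w-\chi w|_\sigma\asymp|\psi w_i-\chi w_i|/\sigma_i\asymp\rho'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar F=\chi F$. For $i\in I$, let $B_i=\{b\in\Omega:(b-\mu_i)/\sigma_i<D\}$. This set is convex, contains $\mu_i\pm\sigma_i$, and does not meet $\bar F$. If $b\notin B_i$, there are $a,a'\in\bar F$ with $\mu_i-a'\ll\mu_i-a\ll\mu_i-b$. The interval with center $a$ and radius $2|a-a'|$ then contains $\mu_i$ but not $b$. Thus $B_i$ is the set of realizations of the cut of $\mu_i$ over $\bar F$.

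Call $J\subset I$ \emph{free} if all points of $B_J=\prod_{j\in J}B_j$ satisfy the same semialgebraic conditions over $\bar F$. Singletons are free, and so are subsets of free sets.

\smallskip
\emph{Step 1: fields generated by free sets.} Let $J$ be free, let $b\in B_J$, and put $E=\bar F\gen b$. Let $\cB\subset\cO_E$ be the smallest Hensel-closed ring containing the infinitesimals of $\bar F$ and the infinitesimals of the form $(b_j-a)/c$, with $a,c\in\bar F$. We claim that $b$ is algebraically independent over $\bar F$, that $E$ has the same orders as $\bar F$, and that $\cB=\cO_E$.

We use induction on $|J|$. Fix $j\in J$ and put $E_0=\bar F\gen{b_{J\setminus j}}$. Freeness implies $B_j\cap E_0=\emptyset$, since otherwise an equation $X_j=\varphi(X_{J\setminus j})$ would hold at some points of $B_J$ and fail at others. This gives the independence.

The group $\Pi=\bar F^\times\cB^\times$ is closed under sums of positive elements, and it contains $E_0^\times$ by induction. Given $\alpha\in E_0$, choose $a\in\bar F$ with $b_j-a\ll b_j-\alpha$. Then
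\[
b_j-\alpha=(a-\alpha)\Bigl(1+\frac{b_j-a}{a-\alpha}\Bigr)\in\Pi.
\]
Polynomials over $E_0$ split into factors $X-\alpha$ and $(X-\alpha)^2+\beta^2$. Hence $E_0(b_j)^\times\subset\Pi$, and the claim follows from (H2).

In particular, every function that is semialgebraic over $\bar F$ is Nash near each point of $B_J$, and has constant sign and order on $B_J$.

\smallskip
\emph{Step 2: choice of coordinates.} Let $J_0$ be a maximal free set. Every $B_i$ meets $\bar F\gen{\mu_{J_0}}$. Otherwise each semialgebraic function over $\bar F$ would map $B_{J_0}$ to one side of $B_i$, and $J_0\cup\{i\}$ would be free. So there is $b\in B_I$ such that $b_{J_0}$ is a transcendence basis of $\bar F\gen b$ over $\bar F$.

Among the free sets $J$ for which $b_J$ is a transcendence basis, choose one that maximizes $|\det(\partial b_J/\partial b_{J_0})|/\prod_{j\in J}\sigma_j$. Write $b_i=f_i(b_J)$, with $f_i$ semialgebraic over $\bar F$. Then $f_i(B_J)\subset B_i$, and we claim that
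\begin{equation}\label{eq:lip}
\partial_jf_i\lesssim\sigma_i/\sigma_j\quad\text{on }B_J\qquad(i\in I,\ j\in J).
\end{equation}
Suppose that $\partial_jf_i\gg\sigma_i/\sigma_j$. Then $i\notin J$. For $s<D$, moving the $j$th coordinate by $\pm s\sigma_j$ keeps a point in $B_J$ and changes $f_i$ by $\gg s\sigma_i$. By the intermediate value theorem, replacing the $j$th coordinate by $f_i$ maps $B_J$ onto $B_{J'}$, where $J'=(J\setminus j)\cup\{i\}$. Thus $J'$ is free and gives a larger value, a contradiction.

For $j\in J$ and $v\in F$, the elements $y_j-v$ and $\mu_j-\chi v$ have the same sign. This follows from Lemma~\ref{le:correction}, applied after making the correction $v$ if $\chi v\approx\mu_j$. By saturation, $\chi$ extends to $F'=F\gen{y_J}$, and any extension sends $y_J$ into $B_J$. As $J$ is free, we may take $\chi y_J=\mu_J$. For $i\in I$, define $w_i\in F'$ by $\chi w_i=f_i(\mu_J)\in B_i$.

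\smallskip
\emph{Step 3: a derivative bound.} For $f\in F'$, put $|df|=\max_{j\in J}\sigma_j|\chi(\partial f/\partial y_j)|$. We show that
\begin{equation}\label{eq:derivative}
\nm{\Delta f}\lesssim|df|+1/\rho\qquad(f\in\cO_{F'}).
\end{equation}
By Step~1 and (H1), we can write
\[
f=\Phi(p,q),\qquad\partial f/\partial y_j=\gamma_j\Phi_j(p,q),\qquad p_j=(y_j-a_j)/c_j\ll1.
\]
Here $a_j,c_j,\gamma_j\in F$, the tuple $q$ consists of infinitesimals of $F$, and $\Phi,\Phi_j$ are real Nash germs with $\Phi_j(0)=1$. One element $p_j$ for each $j$ suffices: take the smallest denominator $c_j$ and the best approximation $a_j$ that occur, and use $(y_j-a)/c=(c_j/c)p_j+(a_j-a)/c$. The same identity lets us improve $a_j$ without changing $c_j$. Since $s=\min_j|\chi c_j|/\sigma_j$ lies in $D$, we may assume that $\chi a_j\approx\mu_j$ and $\mu_j-\chi a_j\lesssim s\sigma_j$.

Then $a_j$ is a correction, so $\nm{\Delta(y_j-a_j)}\lesssim\sigma_j$. Write $y_j-a_j=c'e$, with $c'\in F$ and $e\approx1$. We have $z_e\in V_{|\chi c'|/\sigma_j}$, so Lemma~\ref{le:stable} gives $\nm{\Delta e}\lesssim\sigma_j/|\chi c'|$. Applying~\eqref{eq:leibniz} to $p_j=(c'/c)e$ yields
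\begin{equation}\label{eq:p}
\nm{\Delta p_j}\lesssim\sigma_j/|\chi c_j|+1/\rho,\qquad\chi p_j\lesssim s\sigma_j/|\chi c_j|.
\end{equation}
By Lemma~\ref{le:hensel} and (H1), every real Nash germ $W$ satisfies
\begin{equation}\label{eq:crude}
\nm{\Delta W(p,q)}\lesssim1/s+1/\rho.
\end{equation}

Setting the variables $X_j$ to zero one at a time, write
\[
\Phi(X,X')=\Phi(0,X')+\sum_jX_jW_j(X,X').
\]
Each Taylor coefficient of $W_j$ in $X$ is a rational multiple of one of $\partial\Phi/\partial X_j$. We now use a finiteness argument as in~\cite{DD}. The ring of Nash germs is Noetherian, so finitely many of these coefficients, say $\beta_{jk}(X')$, generate the ideal of all of them. Faithful flatness of the completion gives $W_j=\sum_k\beta_{jk}W_{jk}$ with Nash germs $W_{jk}$.

The identity $(\partial\Phi/\partial X_j)(X,q)=c_j\gamma_j\Phi_j(X,q)$ holds at the point $X=p$, which is algebraically independent over $F$. So it holds identically, and comparing coefficients gives $\beta_{jk}(q)\lesssim c_j\gamma_j$. By~\eqref{eq:leibniz}, \eqref{eq:p}, and~\eqref{eq:crude},
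\[
\nm{\Delta\bigl(\beta_{jk}(q)\,p_j\,W_{jk}(p,q)\bigr)}\lesssim|\chi\beta_{jk}(q)|\,\sigma_j/|\chi c_j|+1/\rho\lesssim|df|+1/\rho.
\]
Since $\Phi(0,q)\in\cO_F$, this proves~\eqref{eq:derivative}.

\smallskip
\emph{Step 4: the new stage.} We have $r'=\max(1,|\mu-\chi w|_\sigma)<D$. By saturation there is $\rho'>0$ with $r'\ll\rho'<D$. Every nonzero element of $F'$ is an element of $F$ times an element of order $1$. Since $\rho\in D$, the bound~\eqref{eq:crude} shows that $F'$ is $\rho'$-stable.

For $i\in I$, write $w_i=v_ie$, with $v_i\in F$ and $e\approx1$. Then $\chi v_i\approx\mu_i$, so $v_i$ is a correction. By~\eqref{eq:leibniz} and~\eqref{eq:derivative},
\[
\nm{\Delta w_i}\lesssim\nm{\Delta v_i}+|dw_i|+|\mu_i|/\rho.
\]
The last term is $o(\sigma_i)$, and $|dw_i|\lesssim\sigma_i$ by~\eqref{eq:lip}. Thus we have a stage, and (i) holds if $|dw_i|\ll\sigma_i$. Otherwise $\partial_jf_i\asymp\sigma_i/\sigma_j$ for some $j$. Let $\psi$ send $y_J$ to the point of $B_J$ obtained from $\mu_J$ by adding $\rho'\sigma_j$ to its $j$th coordinate. The mean value theorem and~\eqref{eq:lip} give (ii).
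\end{proof}

We now build the tower. Start from $F=K$ and $\theta=0$, with $\rho$ large enough, and repeat the following step. Some stages are recorded as \emph{checkpoints}.
\begin{enumerate}
\item[(A)] Suppose that $1\in D$. Make corrections so that $r\asymp1$. Then, for each $i$ that admits a correction with $v\approx y_i$ and $\chi v\approx\mu_i$, make one such correction, so that $\mu_i\ll\sigma_i$. Record a checkpoint and stop.
\item[(B)] Suppose that $1\notin D$ and that $D$ has a least order. Make corrections so that $r$ has this order and $\mu_i\ll r\sigma_i$ for $i\notin I$. For $i\in I$ we have $\mu_i\asymp r\sigma_i$, and $\mu_i$ is new, since otherwise it could be approximated better. Record a checkpoint and apply Lemma~\ref{le:value} to some $j\in I$.
\item[(C)] Suppose that $D$ has no least order. Make corrections so that the hypotheses of Lemma~\ref{le:immediate} hold, and apply it.
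\end{enumerate}
Steps (B) and (C) increase the transcendence degree of $F$ over $K$, so the process stops. The orders of $y_i$ and $\mu_i$ never increase.

Let $r_1,\dots,r_d$ be the values of $r$ at the checkpoints, so that $r_d\asymp1$. Put $F_0=K$. For $1\le k<d$, let $F_k$ be the field produced by Lemma~\ref{le:value} at checkpoint $k$. It is $r_k$-stable. From the appearance of $F_k$ until checkpoint $k+1$, the current field $F$ has the same orders as $F_k$, and either $F=F_k$ or $r\ll\rho$.

\subsection{Large deviations}

The next lemma converts monomial inequalities at the checkpoints into norm bounds.

\begin{lemma}\label{le:tail}
Let $g\in G$ and $1\le k\le d$. Suppose that for every $j\le k$ we have
\begin{equation}\label{eq:certificate}
gz_j=\varepsilon_je_jP_j,
\end{equation}
where:
\begin{itemize}
\item $z_1=1$, and $z_j\in V_{r_{j-1}}$ for $j>1$;
\item $\varepsilon_j\in\Omega_{>0}$ is infinitesimal, and $e_j\in\cO_R$ is positive;
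\item $P_j$ is a geometric mean, with rational weights, of elements $f\in G$, each of which satisfies $\nm{f-c}\lesssim1$ for some $c\in\Omega_{\ge0}$ with $c\lesssim r_j$.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item[(a)] If $k=d$ and $\nm g\lesssim1$, then $\nm g\ll1$.
\item[(b)] If $k<d$, and $h\in\Omega_{>0}$ satisfies $h\ll r_k$, $g/h\in V_{r_k}$, and $\nm{g-h}\lesssim1$, then $\nm{g-h}\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a power of $1/2$. Call a positive functional $L'$, with seminorm $\nm\cdot'$, \emph{$a$-admissible} if $\nm{f_1^a-f_2^a}'\lesssim1$ whenever $f_1,f_2\in G\cup\{0\}$ satisfy $\nm{f_1-f_2}\lesssim1$. Thus $L$ is $1$-admissible. If $L'$ is $a$-admissible and $\nm{u^2}'\lesssim1$, then $f\mapsto L'(u^2f)$ is $a/2$-admissible, by (E1) and (E2).

We claim that no $a$-admissible functional satisfies
\begin{equation}\label{eq:rare}
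\nm{g^a}'\asymp1\qquad\text{and}\qquad\nm1'\lesssim r_k^{-a}.
\end{equation}
We use induction on $k$. Assume~\eqref{eq:rare}. Each factor $f$ of $P_k$ has $\nm{f^a}'\lesssim1+r_k^a\nm1'\lesssim1$. By (E3) and~\eqref{eq:certificate}, we get $\nm{(gz_k)^a}'\ll1$. For $k=1$ this is a contradiction.

For $k>1$, write $z_k=(A/B)^N$ with $A,B\in H_{r_{k-1}}$, and put $\tilde g=gA/B$. By (E3), $\nm{\tilde g^a}'\ll1$. Let $b=a/2$ and $u=g^b-\tilde g^b$. By (E2), $\nm{u^2}'\lesssim1$, so $L''(f)=L'(u^2f)$ is $b$-admissible. Moreover,
\[
\nm{g^b}''=\nm{g^a-(g\tilde g)^b}'\asymp1.
\]
Admissibility, applied to the pair $(r_{k-1}A,r_{k-1})$, gives $\nm{A^a-1}'\lesssim r_{k-1}^{-a}$, and likewise for $B$. Since
\[
u=g^b(1-A^b)+\tilde g^b(B^b-1),
\]
(E1) and (E2) give $\nm1''=\nm u'\lesssim r_{k-1}^{-b}$. This contradicts the induction hypothesis and proves the claim. Part (a) is the case $L'=L$, $a=1$.

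For (b), suppose that $\nm{g-h}\asymp1$. Write $z=g/h=s^{2N}$, where $s=A/B$ with $A,B\in H_{r_k}$. The element $N(z-1)(s-1)-(\sqrt z-1)^2$ is $(s-1)^2$ times a polynomial in $s$ with nonnegative coefficients. Multiplying it by $B$, we obtain
\[
L\bigl((\sqrt z-1)^2\bigr)\le N\,L\bigl((z-1)(A-B)\bigr)+L\bigl((\sqrt z-1)^2(1-B)\bigr)\lesssim\nm{z-1}/r_k.
\]
So $u=\sqrt g-\sqrt h$ satisfies $\nm u^2\lesssim1/r_k$, and hence $\nm{\sqrt h\,u}\ll1$. As $g-h=\sqrt g\,u+\sqrt h\,u$, we get $\nm{\sqrt g\,u}\asymp1$. The functional $f\mapsto L(u^2f)$ is then $1/2$-admissible and satisfies~\eqref{eq:rare}, a contradiction.
\end{proof}

\subsection{Construction of the points}

\begin{lemma}\label{le:near}
At any stage, let $\psi\colon F\to\Omega$ be a $K$-embedding with $\psi c\asymp\chi c$ for all $c\in F$. Then some $\zeta\in Z(\Omega)$ satisfies $|\zeta-\psi\theta|_\sigma\lesssim r$.
\end{lemma}

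\begin{proof}
By Lemma~\ref{le:lift}, it suffices to solve the system $\chi(c_a)Y^{\alpha_a}\lesssim1$, $Y_l/(r\sigma_l)\lesssim1$. Suppose that there is no solution. Substituting $Y=|y|$ in the identity given by Farkas' lemma, we obtain in $\cA$
\[
eP=\omega z_c,\qquad P=\prod_l\bigl(|y_l|/(r\sigma_l)\bigr)^{\lambda_l}.
\]
Here $\omega\gg1$, $c=\prod_ac_a^{\kappa_a}$, and $e=\prod_a(c_a|y|^{\alpha_a})^{\kappa_a}\in\cO_R$. After taking a root, we may assume that $\sum\lambda_l\le1$ and that $z_c=A/B$ with $A,B\in H_\rho$. Since $\nm{y_l}\lesssim r\sigma_l$, (E3) gives $\nm P\lesssim1$. Then $\omega\approx\omega L(A)=L(ePB)\lesssim1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:points}]
Build the tower for the center $(L(x_i))_i$. At its last stage, Lemma~\ref{le:near} with $\psi=\chi$ gives a center in $Z(\Omega)$.

Now build the tower for a center $m\in Z(\Omega)$. Fix $i$, and suppose that no point of $Z(\Omega)$ satisfies~\eqref{eq:extreme}. We shall deduce that $\sigma_i\ll\sigma_i$.

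\smallskip
\emph{Step 1: alternative \textup{(ii)} of Lemma~\ref{le:immediate} never holds for coordinate $i$.} Otherwise, apply Lemma~\ref{le:near} to the new stage and to $\psi$. This is allowed because $F'$ and $F$ have the same orders. The resulting point satisfies $|\zeta-m-(\psi w-\chi w)|_\sigma\lesssim r'\ll\rho'$, and hence~\eqref{eq:extreme}.

\smallskip
\emph{Step 2: at a checkpoint, if $\mu_i\asymp r\sigma_i$, then $\mu_i$ is not new.} Otherwise there is an embedding $\psi$ of $(\chi F)\gen{\mu_i}$ in $\Omega$ that fixes $\chi F$ and sends $\mu_i$ to $2\mu_i$. It preserves orders, since each element has the order of a monomial in $|\mu_i|$. Apply Lemma~\ref{le:lift} over this field to the point $m\in Z(\Omega)$, translated by the vector $\chi\theta$ with its $i$th entry replaced by $m_i$. We obtain $\zeta\in Z(\Omega)$ with $\zeta_i=m_i+\mu_i$ and $\zeta_l-\chi\theta_l\asymp\mu_l$ for $l\ne i$. This point satisfies~\eqref{eq:extreme}.

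It follows that $\mu_i\ll r_k\sigma_i$ at every checkpoint $k<d$. At the last checkpoint, either $\mu_i\ll\sigma_i$, or $\sigma_i\asymp\mu_i\approx\chi v$ for some $v\in F$. In the second case, step (A) ensures that $|y_i-v|\ge\delta|v|$ for some real $\delta>0$.

\smallskip
\emph{Step 3: at each checkpoint $j$ where $y_i\ne0$, the element $g=|y_i|/\sigma_i$ satisfies~\eqref{eq:certificate}.} Apply Lemma~\ref{le:lift} to $Z$, $x$, and $\theta$. In the exceptional case just described, first add the condition $|X_i-\theta_i-v|\ge\delta|v|$ to $Z$. Consider the system
\[
\chi(c_a)Y^{\alpha_a}\lesssim1,\qquad r_j\lesssim Y_i/\sigma_i,\qquad Y_l/\sigma_l\lesssim Y_i/\sigma_i\quad\text{for all }l.
\]
A solution would lift to a point with $|\zeta-m|_\sigma\lesssim Y_i/\sigma_i$ and $\zeta_i-m_i\asymp Y_i$. The last relation is clear if $Y_i\gg\mu_i$, and otherwise it follows from the added condition. Such a point satisfies~\eqref{eq:extreme}, so the system has no solution.

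As in Lemma~\ref{le:near}, Farkas' lemma gives
\[
e\prod_l(g_l/g)^{\lambda_l}=\omega z_c,
\]
where $g_0=r_j$, and $g_l=|y_l|/\sigma_l$ for $l$ in the support of $y$. The $\lambda_l$ are not all zero, since otherwise $c=e\lesssim1$ and $\chi c=\omega\gg1$. We normalize their sum to $1$. Changing $e$ and $\omega$ by factors of order $1$, we may take $c\in F_{j-1}$. Then $z_c\in V_{r_{j-1}}$ if $j>1$, and $z_c=1$ if $j=1$. Finally, $\nm{g_l-|\mu_l|/\sigma_l}\lesssim1$, because $y_l$ and $\mu_l$ have the same sign unless $\mu_l\lesssim\sigma_l$. This proves~\eqref{eq:certificate}.

Relation~\eqref{eq:certificate} persists when $g$ is multiplied by a positive element of $\cO_R$. So it also holds for $|v|/\sigma_i$, whenever $v\in R^\times$ is $\lesssim$ the value of $y_i$ at checkpoint $j$.

\smallskip
\emph{Step 4: conclusion.} Let $v$ be a correction of coordinate $i$ at a stage between the appearance of $F_k$ and checkpoint $k+1$. Write $v=v_0e$, with $v_0\in F_k$ and $e\asymp1$, taking $e=1$ if $F=F_k$. If $F\ne F_k$, then $|\chi v_0|\nm{\Delta e}\lesssim|\mu_i|/\rho\ll\sigma_i$. In both cases~\eqref{eq:leibniz} gives $\nm{\Delta v}\lesssim\nm{\Delta v_0}+o(\sigma_i)$.

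If $k=0$, then $\Delta v_0=0$. If $k\ge1$, apply Lemma~\ref{le:tail}(b) to $g=|v_0|/\sigma_i$ and $h=|\chi v_0|/\sigma_i$. Its hypotheses follow from Steps~2 and~3, from the stability of $F_k$, and from the fact that $v_0$ is a correction. In both cases $\nm{\Delta v}\ll\sigma_i$.

By Step~1, the terms $w_i$ added in step (C) also satisfy $\nm{\Delta w_i}\ll\sigma_i$. Hence $\nm{\Delta\theta_i}\ll\sigma_i$ at the last stage. At that stage, either $y_i=0$, or Lemma~\ref{le:tail}(a) gives $\nm{y_i}\ll\sigma_i$. Therefore
\[
\sigma_i\le\nm{x_i-\chi\theta_i}\le\nm{y_i}+\nm{\Delta\theta_i}\ll\sigma_i,
\]
which is the desired contradiction.
\end{proof}

\section{General case}\label{se:general}

We first turn the points into a measure and allow zero variances.

\begin{lemma}\label{le:measure}
Let $Z\subset\KK^n$ be semialgebraic, and let $R=\KK\gen x$ with $x\in Z(R)$. Let $\Omega\supset\KK$ be real closed, and let $L$ be a positive functional on $R\otimes_\KK\Omega$ with $L(1)=1$. Then~\eqref{eq:moments} holds over $\Omega$ for some integer $N$ and some measure on $Z(\Omega)$ with at most $n+1$ atoms.
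\end{lemma}

\begin{proof}
Positivity is preserved when $\Omega$ is enlarged, and for fixed $N$ the conclusion descends by Tarski's principle. So we may assume that $\Omega$ is $|R|^+$-saturated.

Let $K=\KK\gen{x_i:\sigma_i=0}$. By Cauchy--Schwarz, $\{f:\nm f=0\}$ is a proper real ideal. It is therefore an intersection of kernels of homomorphisms to real closed fields \cite[Chapter~4]{BCR}. Each of these identifies $x_i$ with $L(x_i)$ whenever $\sigma_i=0$. By uniqueness of real closures, they all induce the same embedding $\chi\colon K\to\Omega$. Hence $\nm{f-\chi f}=0$ for $f\in K$, and $L$ factors through $R\otimes_K\Omega$. Replace $Z$ by its fiber over the coordinates with $\sigma_i=0$. For these coordinates~\eqref{eq:moments} is then automatic. If no others remain, take the point mass at $\chi x$. Otherwise we are in the setting of Section~\ref{se:field}.

Take a center $m\in Z(\Omega)$ and, for each $i$, a point $\zeta^i$ satisfying~\eqref{eq:extreme}. Give weight $1$ to $m$ and weight $\max(1,|\zeta^i-m|_\sigma)^{-2}$ to $\zeta^i$. The total weight lies in $[1,n+1]$, and we let $\nu$ be the normalized measure. Uniformly in $c$,
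\[
\int(X_i-c)^2\,d\nu\asymp(m_i-c)^2+\sigma_i^2\asymp\nm{x_i-c}^2.
\]
In the first relation, the upper bound follows from the choice of weights, and the lower bound comes from the atoms $m$ and $\zeta^i$. The second relation follows from $\nm{x_i-m_i}\lesssim\sigma_i\le\nm{x_i-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
Call a semialgebraic set $Y\subset Z$ \emph{good} if the theorem holds for some space of functions on $Y$, with measures allowed on all of $Z$. The empty set is good, and so are semialgebraic subsets of good sets.

A disjoint union of two good sets $Y_1,Y_2$ is good. Indeed, enlarge their spaces to contain all $X_i^2$, extend the functions by zero, and take the direct sum. A state then splits into two parts. A part of mass zero vanishes on $X_i$ and $X_i^2$, by Cauchy--Schwarz. We normalize the other parts and mix the corresponding measures.

Suppose that $Z$ is not good. Then some ultrafilter $\mathfrak p$ of semialgebraic subsets of $Z$ contains no good set. The semialgebraic functions on $Z$, modulo equality on a member of $\mathfrak p$, form a real closed field $R=\KK\gen x$. Here $x\in Z(R)$ is the class of the coordinate functions \cite[Chapter~7]{BCR}.

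The triples $(Y,U,N)$, with $Y\in\mathfrak p$ and $U$ a space of functions on $Z$, form a directed set in which $Y$ decreases and $U,N$ increase. For each triple, choose a $U|_Y$-state for which no measure on $Z$ satisfies~\eqref{eq:moments}. Let $\Omega$ be the ultrapower of $\KK$ along an ultrafilter that contains all tails of this directed set.

The chosen states induce a unital $\KK$-linear map $L\colon R\to\Omega$ for which all matrices $(L(f_kf_l))_{k,l}$ are positive semidefinite. So $L$ extends to a positive functional on $R\otimes_\KK\Omega$. By Lemma~\ref{le:measure} and \L o\'s's theorem, almost all the chosen states satisfy~\eqref{eq:moments} with one fixed integer. This contradicts their choice.
\end{proof}

\section{Counterexamples}

The positive assertions of Theorem~\ref{th:sharp} follow from Theorem~\ref{th:main}. For the negative ones we need two lemmas. The second assertion of the first lemma is Scheiderer's criterion~\cite{Sch18}.

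\begin{lemma}\label{le:real}
Suppose that a real set $Q$ has the tropical Helton--Nie property, and let $S\subset Q$ be real, convex, and semialgebraic. Then there are an integer $N$ and a real projected spectrahedron $T\subset Q$ such that every point of either of $S,T$ is $N$-close to a point of the other. Moreover, there is a finite-dimensional space $U$ of semialgebraic functions on $T$ such that every affine function nonnegative on $T$ is a sum of squares from $U$.
\end{lemma}

\begin{proof}
Take $T$ over $\KK$ with $\val_Q(T)=\val_Q(S)$. The set of $N\in\KK$ for which the closeness assertion holds is semialgebraic and contains all positive infinite elements. So it contains an integer, and Tarski's principle gives a real $T$.

Write $T$ as the image of a spectrahedron $\{A(u)\succeq0\}$, which we may take to be strictly feasible, and choose a semialgebraic section $u$ over $T$. By semidefinite duality, a nonnegative affine function equals $b+\operatorname{tr}(BA(u))$ with $b\ge0$ and $B\succeq0$. Let $U$ be spanned by $1$ and the entries of $A(u)^{1/2}$.
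\end{proof}

\begin{lemma}\label{le:limit}
Suppose that, along an ultrafilter, real functions $\varphi_1^\iota,\dots,\varphi_p^\iota$ converge pointwise to linearly independent functions $\varphi_1,\dots,\varphi_p$. Then every finite pointwise limit of sums of squares from their spans is a sum of squares from the span of the $\varphi_j$.
\end{lemma}

\begin{proof}
At most $p$ squares are needed. Evaluating at $p$ points where the matrix of the $\varphi_j$ is invertible shows that the coefficients are bounded. So they converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(a)}]
Let $C$ be nonpolyhedral. We may assume that it has nonempty interior. A dense open part of its boundary is a Nash hypersurface with finitely many components. Its second fundamental form is not identically zero, since otherwise finitely many supporting hyperplanes would cover the boundary. Choose a short Nash arc $\gamma$ in a direction of nonzero curvature, and let $\ell_a\in C^+$ be the normalized linear form tangent at $\gamma(a)$. Then $\ell_a(\gamma(x))$ lies between two positive constant multiples of $(x-a)^2$.

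For $x\in\R^2$ near $0$ and $z,w>0$, put
\[
(\lambda_k(x))_k=(x_1,\,x_2,\,x_1+x_2,\,x_1-x_2,\,x_1),\qquad(\omega_k(z,w))_k=(z,\,z^{-1},\,w,\,w^{-1},\,1).
\]
Let $S\subset C^5$ be the convex hull of the points $\bigl(\omega_k(z,w)\gamma(\lambda_k(x))\bigr)_k$. We have
\[
\sum_{k\le4}\omega_k\lambda_k^2\ge\min(\lambda_1^2,\lambda_2^2)+\min(\lambda_3^2,\lambda_4^2),
\]
and the right side is at least a positive multiple of $\lambda_5^2$. So there is $c>0$ such that the linear inequalities
\begin{equation}\label{eq:valid}
\sum_{k\le4}\omega_k(\alpha,\beta)^{-1}\ell_{\lambda_k(a)}(X_k)-c\,\ell_{\lambda_5(a)}(X_5)\ge0
\end{equation}
hold on $S$ for all $a\in\R^2$ near $0$ and all $\alpha,\beta>0$.

Suppose that $C^5$ has the property, and take $T,N,U$ from Lemma~\ref{le:real}. After dividing $c$ by $N^2$, the inequalities~\eqref{eq:valid} hold on $T$. Choose a semialgebraic map $\tau(x,z,w)\in T$ whose values are $N$-close to the generators of $S$. Fix a generic $a$, so that $\tau$ and all functions in $U\circ\tau$ are Nash at $(a,z,w)$ for $(z,w)$ outside an algebraic curve.

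The quadratic term in $u$ of $\ell_{\lambda_k(a)}(\tau_k(a+u,z,w))$ lies between two positive constant multiples of $\omega_k\lambda_k(u)^2$. So it equals $\kappa_k(z,w)\omega_k\lambda_k(u)^2$, where $\kappa_k$ is bounded above and away from zero. Write the left side of~\eqref{eq:valid} as a sum of squares from $U$ and compose with $\tau$. All the squares vanish at $x=a$. Taking quadratic terms shows that
\[
\sum_{k\le4}\kappa_k(z,w)\,\omega_k(z/\alpha,w/\beta)\,\lambda_k(u)^2-c\,\kappa_5(z,w)\,\lambda_5(u)^2
\]
is a sum of squares from $Wu_1+Wu_2$. Here $W$ is a finite-dimensional space of semialgebraic functions of $(z,w)$ that does not depend on $\alpha,\beta$.

Consider the iterated limit $z\to\infty$, then $w\to\infty$. Each nonzero germ from $W$ is asymptotic to a constant multiple of a monomial $z^pw^q$ with rational exponents. By elimination, these germs have a basis with distinct exponents. Substitute $(\alpha z,\beta w)$ for $(z,w)$, divide each basis element by its $\alpha^p\beta^q$, and apply Lemma~\ref{le:limit} along an ultrafilter refining the same iterated limit in $(\alpha,\beta)$. We obtain
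\begin{equation}\label{eq:sos}
\sum_{k\le4}\kappa_k\,\omega_k(z,w)\,\lambda_k(u)^2-c\,\kappa_5\,\lambda_5(u)^2=\sum_j\Bigl(\sum_{p,q}\langle v_{j,p,q},u\rangle\,z^pw^q\Bigr)^2,
\end{equation}
with constants $\kappa_k>0$ and finitely many vectors $v_{j,p,q}\in\R^2$.

If $\lambda_1(u)=0$, the left side stays bounded as $z\to\infty$. Hence $v_{j,p,q}\in\R(1,0)$ for $p>0$. In the same way, $v_{j,p,q}$ lies in $\R(0,1)$ for $p<0$, in $\R(1,1)$ for $q>0$, and in $\R(1,-1)$ for $q<0$. Thus $v_{j,p,q}$ is orthogonal to $v_{j,-p,-q}$ whenever $(p,q)\ne(0,0)$. In~\eqref{eq:sos}, take the trace of the quadratic form in $u$, and then the constant term in $(z,w)$. This gives $-c\kappa_5=\sum_j|v_{j,0,0}|^2$, which is impossible.

Finally, let $C$ be the cone of positive semidefinite $2\times2$ matrices, and embed $S$ block-diagonally in the $10\times10$ cone. A projected spectrahedron with the same image there would project to one with the same image in $C^5$. So the $10\times10$ cone fails too.
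\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(b)}]
Let $k\ge3$, let $v(x)=(1,x,x^2,0,\dots,0)^{\mathsf T}$, and let $H=\{x\in\R^5:\sum x_i=0\}$. Let $S\subset M_k^5$ be the convex hull of the points $(v(x_i)v(x_i)^{\mathsf T})_i$, $x\in H$. Suppose that $M_k^5$ has the property, and take $T,N,U$ from Lemma~\ref{le:real}. Matrices that are $N$-close have the same kernel, so $T$ contains the generators of $S$.

The hyperplane $H$ contains no point of $\{\pm1\}^5$. Hence $\sum(u_i^2-1)^2\ge Nc$ on $H$ for some $c>0$. For $a\in H$ and $\delta>0$, the function $\sum_i((x_i-a_i)^2-\delta^2)^2$ is induced by a linear form that is nonnegative on $M_k^5$. This form is at least $Nc\delta^4$ on $S$, and so it is at least $c\delta^4$ on $T$. The difference is a sum of squares from $U$.

Choose $a\in H$ at which all the functions induced by $U$ are analytic. Choose a basis of their germs whose lowest homogeneous parts are linearly independent. Put $x=a+\delta u$, divide by $\delta^4$, and let $\delta\to0$. By Lemma~\ref{le:limit}, $\sum(u_i^2-1)^2-c$ is a sum of squares of polynomials on $H$, necessarily of degree at most two.

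We refute this with the functional of Grigoriev~\cite{Gri} and Laurent~\cite{Lau}. Reduce polynomials of degree at most four modulo the relations $u_i^2=1$. Let $\Lambda$ send the squarefree monomials of degrees $0,1,2,3,4$ to $1,0,-\frac14,0,\frac38$. One checks directly that $\Lambda$ vanishes on the multiples of $\sum u_i$ of degree at most four. Its Gram matrix has eigenvalues $0,\frac54$ on the span of the $u_i$, and $0,\frac58,\frac{15}8$ on the span of the $u_iu_j$ with $i<j$. These two spans are orthogonal, and $1\equiv-\sum_{j>1}u_1u_j$ modulo the relations. So $\Lambda$ is nonnegative on squares of quadratic polynomials. But it sends $\sum(u_i^2-1)^2-c$ to $-c<0$.
\end{proof}

\section{Concluding remarks}

The tropical Helton--Nie theorem extends from the orthant to every set defined by convex quadratic inequalities, and thus to the jets of Example~\ref{ex:maps}. The valuation relative to the positive semidefinite cone, on the other hand, detects counterexamples to the original conjecture.

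Several questions remain open. We have no classification of the sets $Q$ with the tropical Helton--Nie property beyond the families treated here. Our proof gives no bound on the size of $T$ or on the constant $N$ in Theorem~\ref{th:moments}. In particular, we do not know whether this constant can be taken arbitrarily close to $1$.

\begin{thebibliography}{99}
\bibitem{AAGS} M.~Akian, X.~Allamigeon, S.~Gaubert, and S.~Sergeev. Signed tropicalization of polar cones. arXiv:2305.05637.
\bibitem{AGS19} X.~Allamigeon, S.~Gaubert, and M.~Skomra. The tropical analogue of the Helton--Nie conjecture is true. \emph{J. Symbolic Comput.} 91 (2019), 129--148.
\bibitem{AGS20} X.~Allamigeon, S.~Gaubert, and M.~Skomra. Tropical spectrahedra. \emph{Discrete Comput. Geom.} 63 (2020), 507--548.
\bibitem{BKS} B.~Barak, P.~Kothari, and D.~Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. In \emph{Proc. STOC}, 2017.
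\bibitem{BRSVY} G.~Blekherman, F.~Rinc\'on, R.~Sinn, C.~Vinzant, and J.~Yu. Moments, sums of squares, and tropicalization. \emph{J. Lond. Math. Soc.} 112 (2025).
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BKT} M.~Bodirsky, M.~Kummer, and A.~Thom. Spectrahedral shadows and completely positive maps on real closed fields. \emph{J. Eur. Math. Soc.} 28 (2026), 2233--2259.
\bibitem{CD} G.~Cherlin and M.~Dickmann. Real closed rings II. Model theory. \emph{Ann. Pure Appl. Logic} 25 (1983), 213--231.
\bibitem{DD} J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math.} 128 (1988), 79--138.
\bibitem{EP} A.~J. Engler and A.~Prestel. \emph{Valued Fields}. Springer, 2005.
\bibitem{FP} X.~Flamm and A.~Parreau. Non-Archimedean Hilbert geometry and degenerations of real Hilbert geometries. arXiv:2503.22671.
\bibitem{Gri} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity} 10 (2001), 139--154.
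\bibitem{HN} J.~W. Helton and J.~Nie. Sufficient and necessary conditions for semidefinite representability of convex hulls and sets. \emph{SIAM J. Optim.} 20 (2009), 759--791.
\bibitem{JSY} P.~Jell, C.~Scheiderer, and J.~Yu. Real tropicalization and analytification of semialgebraic sets. arXiv:1810.05132.
\bibitem{Lau} M.~Laurent. Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope. \emph{Math. Oper. Res.} 28 (2003), 871--883.
\bibitem{LS} G.~Loho and M.~Skomra. Signed tropical halfspaces and convexity. arXiv:2206.13919.
\bibitem{Sch18} C.~Scheiderer. Spectrahedral shadows. \emph{SIAM J. Appl. Algebra Geom.} 2 (2018), 26--44.
\bibitem{Sch21} C.~Scheiderer. Second-order cone representation for convex subsets of the plane. arXiv:2004.04196.
\end{thebibliography}

\end{document}
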